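\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Affine actions and the generalized Gasch\"utz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Matei and Suciu
for the number of epimorphisms from a finitely presented group to a finite
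solvable group. The main step is to view a $1$-cocycle as an affine action,
and to count fixed points modulo a prime. This puts every cocycle in a
normal form, with one free parameter for each complemented chief factor
isomorphic to the coefficient module. Gasch\"utz's count of complements,
on which the original proof depends, comes out as a consequence.
\end{abstract}

\section{Introduction}

\subsection{Finite solvable quotients}
How many epimorphisms are there from a given group $G$ to a finite group
$\G$? For $G$ free, the question goes back to P.~Hall \cite{Ha}, and
Gasch\"utz \cite{Ga} answered it by a product formula when $\G$ is solvable.
Matei and Suciu \cite{MS} extended that answer to all finitely presented
groups $G$, by lifting epimorphisms one chief factor at a time.

To state their result, let $E$ be a minimal normal subgroup of a finite
solvable group $\G$. It is an elementary abelian $q$-group, for some prime
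$q$. The quotient $B=\G/E$ acts on $E$ through a homomorphism
$\sigma\colon B\to\Aut(E)$, and the extension is described by a normalized
$2$-cocycle $\chi\colon B\times B\to E$. We use the following notation.
\begin{itemize}
\item $\zeta$ is $0$ if $\sigma$ is trivial, and $1$ otherwise.
\item $c_\chi$ is $1$ if $[\chi]=0$, and $0$ otherwise.
\item For a homomorphism $\rho\colon G\to B$, the number
$\epsilon_\chi(\rho)$ is $1$ if some map $f\colon G\to E$ satisfies
$\delta^1f=-\rho^*\chi$, and $0$ otherwise.
\item $q^\kappa$ is the order of $\End_\G(E)$.
\item $\alpha$ is the number of factors in a chief series of $\G$ which
are complemented and $\G$-isomorphic to $E$.
\end{itemize}

\begin{mthm}[{\cite[Theorem 1]{MS}}]
\label{thm:main}
The number $\alpha$ is the same for all chief series of $\G$, and for
every finitely generated group $G$,
\[
\abs{\Epi(G,\G)}=\abs{E}^{\zeta}\sum_{\rho\in\Epi(G,B)}
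\Big(\epsilon_\chi(\rho)\,q^{\dim_{\Z_q}H^1_{\sigma\rho}(G,E)}
-c_\chi\,q^{\kappa(\alpha-1)}\Big).
\]
\end{mthm}

In \cite{MS} the group $G$ is finitely presented, and the first assertion
is implicit. Our purpose is to give a simpler proof of this theorem.

\subsection{Earlier proofs}
The difficulty lies in the term $q^{\kappa(\alpha-1)}$. Matei and Suciu
obtain it by quoting Satz~3 of \cite{Ga}, which counts the complements of
$E$ in $\G$. As they recall in \cite[\S4]{MS}, Gasch\"utz factors that number
into two parts, one coming from the centralizer $C=C_\G(E)$ and one from
$\G/C$, and then evaluates each part. In cohomological terms, what is needed
is Gasch\"utz's equality
\begin{equation}
\label{eq:gaschutz}
\abs{H^1(\G,E)}=q^{\kappa\alpha};
\end{equation}
compare \cite[Theorem VII.15.5]{HB} and \cite[(2.10)]{AG}.

The shortest earlier route to \eqref{eq:gaschutz} known to us combines two
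results. One is the vanishing of $H^1(\G/C,E)$ for solvable $\G$, see
\cite[Lemma 1]{St1}. The other is Stammbach's formula \cite{St2},
\[
\alpha=\dim H^1(\G,E)-\dim H^1(\G/C,E),
\]
with dimensions taken over $\End_\G(E)$. A concise proof of the latter, in
the parallel setting of Lie algebras, is given by Feldvoss, Siciliano, and
Weigel \cite[Theorem 2.1]{FSW}. It is an induction based on the five-term
exact sequence. It treats separately a faithful module, and a bottom chief
factor which acts non-trivially on $E$, or is not isomorphic to $E$, or is a
split copy of $E$, or is a non-split copy. The last two cases require a lemma
on the transgression to $H^2$.

\subsection{Affine actions}
We replace both results by one lemma about a single cocycle. A cocycle $f$
makes $\G$ act on $E$ by affine maps. If $f$ is not a coboundary, then the
smallest term of a chief series which acts non-trivially acts by translations,
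and so yields a complemented factor isomorphic to $E$. We think of this as
the leading term of $f$. Subtracting leading terms, as in Gaussian elimination,
gives \eqref{eq:gaschutz}, together with an explicit list of all the cocycles.

The proof uses no exact sequence, transgression, or vanishing theorem, and
never passes to $C$ or $\G/C$. Beyond the definitions, it needs two textbook
facts: the chief factors of a finite solvable group are elementary abelian,
and a $p$-group acting on a finite set $X$ has $\abs{X}$ fixed points,
modulo $p$.

Several of the ideas are classical. Lemma~\ref{lem:lead} adapts the argument,
going back to Galois, that a solvable primitive permutation group is affine.
The fixed-point count in its proof is a standard device in coprime action,
and the passage from a complement to a cocycle is also standard. The leading
term is the counterpart for cocycles of the fact that a maximal subgroup
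complements exactly one factor of a chief series; see Barnes \cite{Ba},
where the complemented factors of two chief series are matched. The lifting
argument in \S\ref{subsec:lift} is that of \cite{MS}, and we prove it again
in full. Our contribution is the elimination argument of
Section~\ref{sec:cocycles}, which we have not found in the literature.

\section{Cocycles and chief factors}
\label{sec:cocycles}

In this section, we determine the $1$-cocycles of a finite solvable group
with values in an irreducible module.

\subsection{Cocycles as actions}
Let $X$ be a group, and $E$ a finite irreducible $X$-module. The group
$Z^1(X,E)$ of cocycles consists of the maps $f\colon X\to E$ with
$f(xy)=f(x)+xf(y)$. The coboundaries are the maps $x\mapsto e-xe$, for
$e\in E$, and $H^1(X,E)$ is the quotient. The coboundaries form a copy of
$E/E^X$, and the submodule of invariants $E^X$ is either $E$ or $0$. Setting
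$\zeta=0$ or $1$ accordingly, we get
\begin{equation}
\label{eq:zh}
\abs{Z^1(X,E)}=\abs{E}^{\zeta}\abs{H^1(X,E)}.
\end{equation}

The cocycle identity says that
\[
x*e=f(x)+xe
\]
is an action of $X$ on the set $E$. We call it the \emph{$f$-action}, and we
call the original action \emph{linear}. If the $f$-action has a fixed point
$e$, then $f(x)=e-xe$ is a coboundary.

\subsection{The leading term}
For the rest of the section, $\G$ is any finite solvable group, $E$ is any
irreducible $\Z_q\G$-module, and $q^\kappa=\abs{\End_\G(E)}$. Fix a chief series
\[
\G=\G_0>\G_1>\cdots>\G_r=1,
\]
with factors $E_i=\G_i/\G_{i+1}$. Each $E_i$ is an irreducible $\G$-module
under conjugation. It is \emph{complemented} if it has a complement in
$\G/\G_{i+1}$. Let $I$ be the set of indices $i$ for which $E_i$ is
complemented and $\G$-isomorphic to $E$.

\begin{lemma}
\label{lem:lead}
If $f\in Z^1(\G,E)$ is not a coboundary, there is an index $i\in I$ such that
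$f$ vanishes on $\G_{i+1}$ and induces a $\G$-isomorphism $E_i\to E$.
\end{lemma}

\begin{proof}
Let $N=\G_i$ be the smallest term of the series on which the $f$-action is
non-trivial; there is one, since $f\ne0$. Then $\G_{i+1}$ is trivial in the
$f$-action, so it is killed by $f$ and is trivial in the linear action too.
Thus both actions of $N$ factor through $E_i$, which is a $p$-group for some
prime $p$. In each action, therefore, the number of fixed points of $N$ is
congruent to $\abs{E}$ modulo $p$.

Suppose $E^N=0$. Then $\abs{E}\equiv1\pmod p$, so $N$ has a fixed point in the
$f$-action. It has only one, since any two differ by an element of $E^N$.
As $N$ is normal, this point is fixed by all of $\G$, and $f$ is a coboundary,
contrary to assumption. Hence the submodule $E^N$ is non-zero, and so $E^N=E$.

It follows that $n\in N$ acts as the translation by $f(n)$. For $g\in\G$,
the conjugate $gng^{-1}$ then acts as the translation by $gf(n)$. So $f$
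induces a $\G$-homomorphism $E_i\to E$. This map is non-zero, by the choice of
$N$, and is thus an isomorphism, by irreducibility. In particular, $E_i$ acts
simply transitively on $E$, so the stabilizer of $0$ in $\G/\G_{i+1}$ is a
complement to $E_i$.
\end{proof}

\subsection{A normal form}
Conversely, every such leading term occurs. For each $i\in I$, fix a
complement $M_i$ to $E_i$ in $\G/\G_{i+1}$. Note that $\G_i$ acts trivially
on $E$, because $E\cong E_i$ and $E_i$ is abelian. Given
$\varphi\in\Hom_\G(E_i,E)$, define $\hat\varphi\colon\G\to\G/\G_{i+1}\to E$ by
\[
\hat\varphi(nm)=\varphi(n),\qquad n\in E_i,\ m\in M_i.
\]
This is a cocycle, since
\[
\hat\varphi(nm\,n'm')=\varphi(n\cdot mn'm^{-1})
=\varphi(n)+m\varphi(n')=\hat\varphi(nm)+nm\,\hat\varphi(n'm').
\]
It vanishes on $\G_{i+1}$, induces $\varphi$ on $E_i$, and depends additively
on $\varphi$.

\begin{proposition}
\label{prop:normal}
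Every $f\in Z^1(\G,E)$ can be written uniquely as
\[
f=b+\sum_{i\in I}\hat\varphi_i,
\]
with $b$ a coboundary and $\varphi_i\in\Hom_\G(E_i,E)$. Consequently,
$\abs{H^1(\G,E)}=q^{\kappa\abs{I}}$.
\end{proposition}

\begin{proof}
If $f$ is not a coboundary, Lemma~\ref{lem:lead} provides an index $i\in I$
and a map $\varphi_i$ such that $f-\hat\varphi_i$ vanishes on $\G_i$. Either
this difference is a coboundary, or the lemma applies to it and returns a
smaller index. Repeating, we end at a coboundary. This proves existence.

For uniqueness, suppose $b+\sum\hat\varphi_i=0$ with some $\varphi_j\ne0$,
and take $j$ maximal. The cocycles $\hat\varphi_i$ with $i<j$ vanish on
$\G_j$. So does $b$, since $\G_j$ acts trivially on $E$. Restricting to
$\G_j$ gives $\varphi_j=0$, a contradiction.

Finally, each $\varphi_i$ ranges over a set with $q^\kappa$ elements.
\end{proof}

\section{Generalized Gasch\"utz formula}
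\label{sec:formula}

In this section, we prove Theorem~\ref{thm:main}, and then recover the
counting formulas that accompany it in \cite{MS} and \cite{Ga}.

\subsection{Lifting homomorphisms}
\label{subsec:lift}
We return to the notation of the Introduction. Identify $\G$ with the set
$E\times B$, with product
\[
(a,b)(a',b')=(a+\sigma_b(a')+\chi(b,b'),\,bb').
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\rho\in\Epi(G,B)$, and let $G$ act on $E$ through $\sigma\rho$. A map
$\lambda=(f,\rho)\colon G\to\G$ is a homomorphism precisely when
\[
f(gh)=f(g)+gf(h)+\chi(\rho(g),\rho(h))\quad\text{for all $g,h\in G$},
\]
that is, when $\delta^1f=-\rho^*\chi$. The solutions, if there are any, form
a coset of $Z^1_{\sigma\rho}(G,E)$, a finite group since $G$ is finitely
generated. So $\rho$ has $\epsilon_\chi(\rho)\abs{Z^1_{\sigma\rho}(G,E)}$
lifts. The same count for $\id\colon B\to B$ shows that the extension has
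$c_\chi\abs{Z^1_\sigma(B,E)}$ splittings $s\colon B\to\G$.

If $\lambda$ is a lift of $\rho$, then $\G=E\lambda(G)$. The subgroup
$\lambda(\ker\rho)=E\cap\lambda(G)$ is normalized by both factors, so it is
either $E$ or trivial. If it is $E$, then $\lambda$ is onto. If it is trivial,
then $\lambda=s\rho$ for a unique splitting $s$. Conversely, each $s\rho$ is
a lift which is not onto. By \eqref{eq:zh}, the number of surjective lifts of
$\rho$ is therefore
\begin{equation}
\label{eq:lifts}
\abs{E}^\zeta\Big(\epsilon_\chi(\rho)\abs{H^1_{\sigma\rho}(G,E)}
-c_\chi\abs{H^1_\sigma(B,E)}\Big).
\end{equation}

Proposition~\ref{prop:normal}, applied to $\G$, gives
$q^{\kappa\alpha}=\abs{H^1(\G,E)}$. As $q^\kappa>1$, this shows that $\alpha$
does not depend on the chief series. Take a series whose last non-trivial
term is $E$. If $c_\chi=1$, then $E$ is itself one of the factors counted by
$\alpha$, so the induced chief series of $B$ has $\alpha-1$ complemented
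factors isomorphic to $E$. Proposition~\ref{prop:normal}, applied to $B$, now
gives $\abs{H^1_\sigma(B,E)}=q^{\kappa(\alpha-1)}$. Summing \eqref{eq:lifts}
over $\rho$ completes the proof.
\end{proof}

Splittings correspond to complements, by taking images. We have thus also
proved Satz~3 of \cite{Ga}: the number of complements of $E$ in $\G$ is
$c_\chi\abs{E}^\zeta q^{\kappa(\alpha-1)}$. The proof explains each factor.
Once one splitting is fixed, all of them are obtained by choosing a coboundary
and $\alpha-1$ homomorphisms $\varphi_i$.

\subsection{Lifting through the chief series}
Let $\G=\G_0>\cdots>\G_{\nu+1}=1$ be a chief series, and put $B_i=\G/\G_i$.
Write $q_i,\sigma_i,\chi_i,\zeta_i,\kappa_i,\alpha_i$ for the data attached to
the extension $1\to E_i\to B_{i+1}\to B_i\to1$. An epimorphism
$\rho_\nu\colon G\to B_\nu$ determines a unique tower of epimorphisms
$\rho_i\colon G\to B_i$, each lifting the previous one. Theorem~\ref{thm:main}
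thus takes the following iterated form, also given in \cite{MS}.

\begin{corollary}
For every finitely generated group $G$,
\[
\abs{\Epi(G,\G)}=\sum_{\rho_1}\cdots\sum_{\rho_\nu}
\abs{E_\nu}^{\zeta_\nu}\Big(\epsilon_{\chi_\nu}(\rho_\nu)\,q_\nu^{\beta_\nu}
-c_{\chi_\nu}\,q_\nu^{\kappa_\nu(\alpha_\nu-1)}\Big),
\]
where $\rho_0$ is trivial, $\rho_i$ runs over the epimorphisms $G\to B_i$
lifting $\rho_{i-1}$, and
$\beta_\nu=\dim_{\Z_{q_\nu}}H^1_{\sigma_\nu\rho_\nu}(G,E_\nu)$.
\end{corollary}

If $G$ is the free group $F_n$, every homomorphism to $B_i$ has exactly
$\abs{E_i}^n$ lifts to $B_{i+1}$. The summands in Theorem~\ref{thm:main} then
do not depend on $\rho$, and we arrive at Gasch\"utz's product.

\begin{corollary}[{\cite[Satz 4]{Ga}}]
The number of generating $n$-tuples of $\G$ is
\[
\abs{\Epi(F_n,\G)}=\prod_{i=0}^{\nu}
\Big(\abs{E_i}^n-c_{\chi_i}\abs{E_i}^{\zeta_i}q_i^{\kappa_i(\alpha_i-1)}\Big).
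\]
\end{corollary}

\begin{example}
Take $\G=S_4$, with chief series $S_4>A_4>E>1$, where $E=\Z_2^{\oplus2}$.
Here $q^\kappa=2$ and $I=\{2\}$. The one non-zero cocycle of the form
$\hat\varphi$ is the projection $E\rtimes S_3\to E$, and its affine action is
the usual action of $S_4$ on four letters. Proposition~\ref{prop:normal} gives
$H^1(S_4,E)=\Z_2$ and $H^1(S_3,E)=0$, and Theorem~\ref{thm:main} reads
\[
\abs{\Epi(G,S_4)}=4\sum_{\rho\in\Epi(G,S_3)}
\big(\abs{H^1_{\sigma\rho}(G,E)}-1\big),
\]
in agreement with \cite[\S7]{MS}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG}
M.~Aschbacher, R.~Guralnick,
\emph{Some applications of the first cohomology group},
J. Algebra \textbf{90} (1984), 446--460.

\bibitem{Ba}
D.~W.~Barnes,
\emph{On complemented chief factors of finite soluble groups},
Bull. Austral. Math. Soc. \textbf{7} (1972), 101--104.

\bibitem{FSW}
J.~Feldvoss, S.~Siciliano, T.~Weigel,
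\emph{Split abelian chief factors and first degree cohomology for Lie algebras},
J. Algebra (2013); arXiv:1206.3669.

\bibitem{Ga}
W.~Gasch\"utz,
\emph{Die Eulersche Funktion endlicher aufl\"osbarer Gruppen},
Illinois J. Math. \textbf{3} (1959), 469--476.

\bibitem{Ha}
P.~Hall,
\emph{The Eulerian functions of a group},
Quart. J. Math. \textbf{7} (1936), 134--151.

\bibitem{HB}
B.~Huppert, N.~Blackburn,
\emph{Finite groups II}, Springer, Berlin, 1982.

\bibitem{MS}
D.~Matei, A.~I.~Suciu,
\emph{Counting homomorphisms onto finite solvable groups},
J. Algebra \textbf{286} (2005), 161--186; arXiv:math/0405122.

\bibitem{St1}
U.~Stammbach,
\emph{Cohomological characterisations of finite solvable and nilpotent groups},
J. Pure Appl. Algebra \textbf{11} (1977), 293--301.

\bibitem{St2}
U.~Stammbach,
\emph{Split chief factors and cohomology},
J. Pure Appl. Algebra \textbf{44} (1987), 349--352.

\end{thebibliography}

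\end{document}
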